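# Gap Entropy Determines the Competitive Ratio of Non-Clairvoyant Service with Delay on Every Line Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-clairvoyant online service with delay (OSD) on an arbitrary finite set $X$ of points on the line. A server pays for the distance it travels and for the delay of each request, and it sees only the delay accrued so far. A tight competitive ratio was known only for equally spaced points. We determine the ratio for every $X$ up to a universal constant factor. It is $\Theta(1+H/\ln(2+H))$, where the *gap entropy* $H$ is the largest Shannon entropy of the normalized gap lengths in any stretch of $X$. One deterministic algorithm, AUTO-ANCHOR, attains this bound without knowing $X$, and the matching lower bound holds for randomized algorithms that know $X$. In particular, the ratio is $O(\log n/\log\log n)$ on any $n$ points of the line and $O(\log m/\log\log m)$ for any $m$ requests. It is bounded exactly on uniformly porous sets. A case study exhibits sets that are as hard as $n$ equally spaced points, although their nearly equally spaced subsets have only $O(\log n)$ points.

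## 1 Introduction

We study online service with delay (OSD), introduced by Azar, Ganesh, Ge and Panigrahi [1]. Requests arrive over time at points of a metric space and accrue delay until a server visits them. The goal is to minimize travel plus delay. In the *non-clairvoyant* version, the server is not told how a request's delay will grow.

Two lines of work address this version. On general $n$-point metrics, the competitive ratio is $\sqrt n$ up to a logarithmic factor [1, 7, 10]. On $n$ equally spaced points of a line, it is far smaller. An $O(\log n)$ bound was given in [3], and a recent paper [11] gives a tight sublogarithmic bound.

Neither line of work determines the ratio for a general set of points on the line. Placing such a set on a uniform grid gives a bound in terms of the grid size, which is not bounded by any function of the number of points. The known lower bound may also be far too pessimistic for a particular set. We therefore ask:

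> *What is the optimal non-clairvoyant competitive ratio on **an arbitrary set of points on the line**, and which property of the set determines it?*

An algorithm with the best ratio on one set may be badly tuned for another. This raises a second question:

> *Can one algorithm be optimal on **all such sets at once**, without being told the set?*

### 1.1 Related work

For clairvoyant OSD on general metrics, Azar et al. [1] gave a randomized $O(\log^4 n)$-competitive algorithm. Azar and Touitou [2] improved this to $O(\log^2 n)$, and Touitou [9] obtained a deterministic $O(\log\min\{n,m\})$ bound for $m$ requests. Disser and Thelen [5] showed that a natural class of algorithms, which includes those of [3, 9], has a logarithmic ratio even on uniform lines.

Without clairvoyance, star metrics force a ratio of $\Omega(\sqrt n)$ [1], even with randomization [7]. Touitou [10] gave an $O(\min\{\sqrt n\log n,\sqrt m\log m\})$-competitive algorithm. On uniform lines, Bienkowski, Kraska and Schmidt [3] obtained the ratio $O(\log n)$.

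The closest work is [11]. It gives a deterministic non-clairvoyant algorithm with a sublogarithmic ratio on uniform lines, and proves this ratio optimal even for randomized algorithms. **The equally spaced case of our results is therefore not new**, and we claim no priority for techniques in that case. Our proofs are self-contained.

We use four earlier ideas:

- Grouping requests into geometrically growing zones comes from [3, 6].
- Moving only a small fraction of the way toward a request is standard in page migration [4].
- Hiding urgent requests among harmless ones is the idea behind the lower bound of [1].
- Our path decomposition is rainflow counting [8].

### 1.2 Contributions

We answer both questions. Section 2 defines the gap entropy $H$ of a set $X$. Section 3 presents ANCHOR, which is $O(1+H/\ln(2+H))$-competitive when tuned to $H$, and proves a matching randomized lower bound on every $X$. Section 4 removes the need for tuning.

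For arbitrary $n$-point line metrics, the best published bounds in terms of $n$ that we know of are $O(\sqrt n\log n)$ without clairvoyance [10] and $O(\log n)$ with it [9]. Our $O(\log n/\log\log n)$ bound improves both.

Section 5 treats deadlines. Section 6 characterizes the sets with a bounded ratio, and shows that the difficulty of a set cannot be read off its equally spaced subsets. We do not address whether clairvoyance permits a constant ratio.

## 2 Problem Formulation, Motivating Applications, and Preliminaries

### 2.1 Online service with delay on the line

**Problem statement.** A server starts at a point of $\mathbb R$, and finitely many requests arrive over time. Request $q$ has a location $x_q$, a release time $t_q$, and a delay function $\delta_q:[t_q,\infty)\to[0,\infty)$. This function is continuous, nondecreasing and unbounded, with $\delta_q(t_q)=0$. The request is *pending* from its release until the server first visits $x_q$. If that visit occurs at time $t$, the request costs $\delta_q(t)$.

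Movement is instantaneous and costs the distance traveled. The server may stop anywhere on the line. Remark B.2 shows that confining it to the given points changes nothing.

**Information.** At time $t$, a non-clairvoyant algorithm knows the released locations and the delay that each request has accrued so far.

**Competitive analysis.** Let $X\subset\mathbb R$ be a finite set containing the starting point and all request locations. An algorithm is $c$-competitive on $X$ if its expected cost is at most $c\cdot\mathrm{OPT}$ plus a constant on every such input. We write $\mathrm{CR}(X)$ for the infimum of $c\ge1$ over randomized non-clairvoyant algorithms against an oblivious adversary. Our upper bounds need no additive constant.

### 2.2 Motivating applications

A tape head moving between files and a repair crew moving between stations both operate on a line. Their stops are usually unevenly spaced, and the urgency of a job may become apparent only while it waits.

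### 2.3 Gap entropy

**Definition 2.1.** For $p<q$ in $X$, list the points of $X\cap[p,q]$ as $p=x_0<\dots<x_N=q$, and put $g_i=(x_i-x_{i-1})/(q-p)$. The *gap entropy* of $X$ is
$$H(X)=\max_{p<q\in X}\ \sum_{i=1}^N g_i\ln\frac1{g_i},$$
with $H(X)=0$ if $|X|=1$. We also write
$$\Lambda(X)=1+\frac{H(X)}{\ln(2+H(X))}.$$

For $n\ge2$ points we have $H(X)\le\ln(n-1)$, with equality for equal spacing. Adding a point cannot decrease $H$, since splitting a gap increases entropy.

### 2.4 Preliminaries

The following lemmas connect entropy to movement. Both are proved in Appendix A. Write $d(z,X)$ for the distance from $z$ to $X$, and $\ln^+u=\max\{0,\ln u\}$.

**Lemma 2.2.** *Every bounded interval $I\subset\mathbb R$ satisfies*
$$\int_I\ln^+\frac{|I|}{d(z,X)}\,dz\le (H(X)+3)\,|I|.$$

**Lemma 2.3 (rainflow decomposition).** *Suppose a point moves on $\mathbb R$ in finitely many monotone runs of total length $A$. There is a multiset $\mathcal I$ of closed intervals, of total length $A$, with the following property. For every interval $J$ of positive length, the number of time-disjoint traversals of $J$ is at most the number of members of $\mathcal I$ containing $J$.*

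## 3 ANCHOR: A Competitive Online Algorithm

### 3.1 Algorithm description

Fix an integer $b\ge4$ and let $R_j=b^j$ for $j\in\mathbb Z$. The algorithm maintains an *anchor* $a$, where the server rests. For each level $j$ it also maintains a center $c_j$ and the *zone*
$$Z_j=[c_j-2R_j,\ c_j+2R_j].$$

Requests are placed in buckets $(j,\sigma)$, where $\sigma\in\{-1,+1\}$ records a side of the anchor. The *load* of a bucket is the total delay incurred so far by its requests. A served request stays in its bucket, with its delay frozen, until the bucket is emptied.

> **Algorithm 1: $\mathrm{ANCHOR}_b$**
>
> **Initialize** $a$ and every $c_j$ to the starting point. All buckets are empty.
>
> **When request $q$ arrives:** if $x_q=a$, serve it. Otherwise put it in bucket $(j,\sigma)$, where $j$ is the least level with $x_q\in Z_j$ and $\sigma=\operatorname{sign}(x_q-a)$.
>
> **When the load of bucket $(j,\sigma)$ reaches $R_j$** (a *call* of level $j$):
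>
> 1. Set $a\leftarrow a+\sigma R_j/(8b)$.
> 2. Let $k$ be the largest level $k\ge j$ such that $k=j$ or $|a-c_k|>R_k$.
> 3. Sweep the interval $[a-4R_k,\ a+4R_k]$ and stop at $a$.
> 4. For every $i\le k$, set $c_i\leftarrow a$ and empty both buckets of level $i$.

Simultaneous calls are handled one at a time. We call $k$ the *index* of the sweep, and call the sweep *preventive* if $k>j$.

The anchor moves slowly because a call does not show where the offline server is now. That server may have served the same requests long ago. Preventive sweeps limit this effect by ensuring that a request which is far from the anchor was never close to it.

### 3.2 Main results

**Theorem 3.1.** *Let $H=H(X)$. If some solution has movement cost $M$ and delay cost $D$, then $\mathrm{ANCHOR}_b$ pays at most*
$$\Big(642\,b+\frac{120H}{\ln b}\Big)M+\Big(107+\frac{20H}{b\ln b}\Big)D.$$

For large $H$, taking $b$ near $H/\ln H$ gives the ratio $O(\Lambda(X))$. No algorithm does asymptotically better, on any set.

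**Theorem 3.2.** *If $H=H(X)\ge4$, then*
$$\mathrm{CR}(X)\ge\frac1{96}\Big(\frac{H}{\ln\lceil H\rceil}-4\Big).$$

### 3.3 Proof overviews

Full proofs appear in Appendix B.

**Proof sketch of Theorem 3.1.** Let $Q$ be the sum of $R_j$ over all calls, where $j$ is the level of the call. The anchor's total movement is $A=Q/(8b)$.

**Lemma 3.3.** *$Q\le24bM+4D$, and hence $A\le3M+D/(2b)$.*

A call is paid for in one of three ways. Either the offline solution also paid the delay, or the anchor steps toward the offline server, or the offset between the two has crossed a band of width $R_{j-1}/2$. Different levels use disjoint bands, so this charge does not grow with the number of levels.

Let $P$ be the sum of $R_k$ over all preventive sweeps, where $k$ is the index of the sweep.

**Lemma 3.4.** *$P\le2A\,(5+H/\ln b)$.*

A preventive sweep of index $k$ requires the anchor to cross a cell of length $R_k/2$ close to $X$. Lemma 2.3 reduces the count of these crossings to monotone motion, and Lemma 2.2 bounds it by the entropy. Apart from a small final term, the algorithm pays at most $20(Q+P)$.

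**Proof sketch of Theorem 3.2.** Urgent requests pull the server across the stretch of $X$ with the largest entropy. Decoys appear behind it at distances $b^{-j}$, wherever $X$ has a suitable point. A few randomly chosen decoys become urgent after the server has moved about $b$ times farther.

At each scale, the algorithm must either clear most decoys promptly or return later for the chosen ones. A gap of relative length $g$ takes part in about $\log_b(1/g)$ scales, so the total cost is $\Omega(H/\ln b)$. The offline server clears only the chosen decoys promptly, and pays $O(1)$ when $b\approx H$.

## 4 AUTO-ANCHOR: A Parameter-Free Algorithm

### 4.1 Algorithm description

AUTO-ANCHOR works in phases, beginning with phase $0$. Phase $i$ runs a fresh copy of $\mathrm{ANCHOR}_{b_i}$ from the starting point, where
$$h_i=2^{i+2},\qquad b_i=\max\{4,\lceil h_i/\ln h_i\rceil\}.$$

Let $Y$ consist of the starting point and the locations seen so far. The phase ends when a new request raises $H(Y)$ above $h_i$. The server then returns to the starting point and tours the convex hull of $Y$, serving everything pending. It begins the first phase $i'$ with $h_{i'}\ge H(Y)$.

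### 4.2 Main results

**Theorem 4.1.** *If some solution has movement cost $M$ and delay cost $D$, then AUTO-ANCHOR pays at most $O(\Lambda(X))\,M+O(1)\,D$. Consequently, for every finite $X\subset\mathbb R$,*
$$\mathrm{CR}(X)=\Theta\Big(1+\frac{H(X)}{\ln(2+H(X))}\Big).$$
*All implied constants are universal.*

**Corollary 4.2.** *On inputs with $m$ requests at $n$ distinct locations of the line, AUTO-ANCHOR has ratio $O(\log n/\log\log n)$, and hence $O(\log m/\log\log m)$. Both bounds are optimal, the second for ratios without an additive constant.*

### 4.3 Proof overview

The bounds of Theorem 3.1 grow geometrically from phase to phase, so the last phase dominates. Each restart costs only $O(M)$ beyond the cost of its phase, because every solution must cover the convex hull of $Y$. Appendix C gives the details.

## 5 Generalization to Deadlines

A request may instead have no delay cost and a hard deadline. A non-clairvoyant algorithm learns of the deadline only when it is reached. We extend Algorithm 1 by also calling a bucket when one of its pending requests reaches its deadline.

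**Corollary 5.1.** *Theorems 3.1, 3.2 and 4.1 hold for inputs with deadlines. The upper bounds also hold for inputs that mix deadlines and delays.*

The proof is in Appendix D.

## 6 Case Study: Porous Sets and Cantor Sets

For $|X|\ge2$, define the *porosity* $c(X)$ as the largest $c$ such that every interval $[p,q]$ with $p<q$ in $X$ contains a gap of $X$ of length at least $c(q-p)$.

**Proposition 6.1.** *We have $\ln(1/c(X))\le H(X)\le(\ln3)/c(X)$. Hence a family of sets has bounded competitive ratio if and only if its porosity is bounded away from zero.*

For example, $\{1,2,4,\dots,2^n\}$ has porosity at least $1/2$. Its ratio is constant despite its exponential aspect ratio.

One might expect the hard sets to be those containing long, nearly uniform subsets. The next example shows otherwise. Fix $t\ge2$ and start from $[0,1]$. For $t$ rounds, remove the middle $1/t$ fraction of every remaining interval. Let $C_t$ be the set of the $n=2^{t+1}$ endpoints of the final intervals.

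**Proposition 6.2.** *We have $\mathrm{CR}(C_t)=\Theta(\log n/\log\log n)$. However, any subset of $C_t$ whose gaps are all within a factor of two of one another has at most $2t+1=O(\log n)$ points.*

Thus the uniform-line lower bound, applied to such subsets, is exponentially smaller than the true ratio. Both propositions are proved in Appendix E.

## 7 Conclusion

Gap entropy determines the non-clairvoyant competitive ratio of every line metric up to a constant factor. Neither randomization nor advance knowledge of the points improves the ratio by more than such a factor. It remains to find a comparable invariant for trees, which would have to capture both the entropy of paths and the square-root behavior of stars. The corresponding question for several servers is also not addressed here.

## Appendix A: Proofs for Section 2

### A.1 Proof of Lemma 2.2

Scale so that $|I|=1$. The points of $X$ cut $I$ into pieces. Within a piece, $d(z,X)$ is at least the distance to the nearer end of the piece. A piece of length $g$ therefore contributes at most
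$$2\int_0^{g/2}\ln\frac1z\,dz=g\Big(1+\ln2+\ln\frac1g\Big).$$

Let $\lambda$ be the total length of the pieces lying between consecutive points of $X\cap I$. Over these pieces,
$$\sum g\ln(1/g)\le\lambda H(X)+\lambda\ln(1/\lambda).$$
There are at most two other pieces. Since $u\ln(1/u)\le1/e$, the integral is at most $H(X)+1+\ln2+3/e\le H(X)+3$. ∎

### A.2 Proof of Lemma 2.3

Represent the path by its turning points, including its first and last points. Given $J$, label a turning point L if it is at most $\min J$ and R if it is at least $\max J$. Leave all other turning points unlabeled. The number of time-disjoint traversals of $J$ is at most the number of alternations in the label sequence.

We construct $\mathcal I$ so that this number of alternations equals the number of members containing $J$, for every $J$. We use induction on the number of maximal monotone runs. The cases of zero and one run are immediate. Otherwise, consider a shortest run.

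*The run is interior.* Up to reflection, it is $q\to r$ in a sequence $p,q,r,s$ with $p\le r<q\le s$. Delete $q$ and $r$, and add two copies of $[r,q]$ to $\mathcal I$. The path length drops by $2(q-r)$.

If $J\subseteq[r,q]$, the labels LRLR become LR, removing two alternations. Otherwise the count is unchanged, for the following reasons. If $q$ is labeled R, then so is $s$, and $r$ is not labeled L. If $q$ is not labeled R, then any label on $q$ or $r$ is L, in which case $p$ is also labeled L.

*The run is first or last.* Up to reflection and time reversal, the path begins $p,q,r$ with $r\le p<q$. Delete $p$ and add one copy of $[p,q]$ to $\mathcal I$. The path length drops by $q-p$.

If $J\subseteq[p,q]$, one alternation is removed. Otherwise, either $p$ is unlabeled or its label equals the next label in the sequence, so the count is unchanged. ∎

## Appendix B: Proofs for Section 3

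### B.1 Invariants

**Lemma B.1.** *Between calls, the following hold.*

*(a) For every $j$, $|a-c_j|\le R_j$. Consequently,*
$$[a-R_j,a+R_j]\subseteq Z_j\subseteq[a-3R_j,a+3R_j]\subseteq Z_{j+1}.$$

*(b) Every request in a level-$j$ bucket lies in $Z_j$. If it is pending, any sweep of index $k\ge j$ serves it.*

*(c) Every pending request $q$ in bucket $(j,\sigma)$ satisfies $\sigma(x_q-a)>R_{j-1}$.*

*Proof.* (a) After a call, centers of levels at most $k$ equal $a$. Higher levels satisfy the inequality by the choice of $k$. The inclusions follow because $b\ge4$.

(b) The zone $Z_j$ changes only when its buckets are emptied, so the request remains in $Z_j\subseteq Z_k$. The anchor moves by at most $R_k$ in the call. By (a), the sweep therefore covers the old zone $Z_k$.

(c) On arrival, $x_q\notin Z_{j-1}$. Whenever this zone changes, its new position lies inside the swept interval. A pending request thus remains outside $Z_{j-1}$, and (a) gives $|x_q-a|>R_{j-1}$. Each sweep covers both the old and the new anchor, so a pending request cannot change sides. ∎

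By (a), every request with $x_q\ne a$ has a finite level. The index $k$ exists because $|a-c_k|$ is bounded by the anchor's total movement. Each call empties a nonempty bucket, so there are finitely many calls. Loads are continuous, so a level-$j$ load never exceeds $R_j$. Every request is eventually served because its delay is unbounded.

### B.2 Proof of Lemma 3.3

At any one time, order the events as follows: arrivals, then offline moves, then calls. Let $o$ be the offline server's position and put $y=o-a$. Interpolate each move linearly. Then $y$ varies continuously, starts at zero, and has total variation at most $M+A$.

Classify a call of bucket $(j,\sigma)$ as follows.

- **Type 1:** Up to the call, the offline server has not served any request of the bucket while that request was pending for the algorithm.
- **Type 2:** The call is not of type 1, and $\sigma y\ge R_{j-1}/2$ just before it.
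- **Type 3:** Every other call.

Let $Q_1,Q_2,Q_3$ be the contributions of these types to $Q$.

In a type 1 call, each request's offline delay is at least its contribution to the load. Different calls involve disjoint sets of requests. Hence
$$Q_1\le D.\tag{1}$$

In a type 3 call, the offline server visited some request $q$ of the bucket while $q$ was pending. At that moment $\sigma y>R_{j-1}$ by Lemma B.1(c). Just before the call, $\sigma y<R_{j-1}/2$. So $y$ crossed the band $\sigma\cdot(R_{j-1}/2,R_{j-1})$ between the arrival of $q$ and the call.

For a fixed bucket, these crossings are disjoint in time, because every call empties the bucket. Bands of different buckets are disjoint in space. Their total length is thus at most the total variation of $y$, which gives
$$Q_3\le2b(M+A).\tag{2}$$

The anchor's step has length $R_j/(8b)=R_{j-1}/8$. A type 2 call decreases $|y|$ by exactly this amount, and any other call increases $|y|$ by at most this amount. Since $|y|$ starts at zero and stays nonnegative,
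$$\frac{Q_2}{8b}\le M+\frac{Q_1+Q_3}{8b}.\tag{3}$$

Combining (1)–(3) with $A=Q/(8b)$ yields
$$Q\le8bM+2Q_1+2Q_3\le12bM+2D+Q/2.$$
Hence $Q\le24bM+4D$. ∎

### B.3 Proof of Lemma 3.4

A *$k$-cell* is an interval $[iR_k/2,(i+1)R_k/2]$ with $i\in\mathbb Z$. Call it *near* if all its points are within distance $3R_k$ of $X$.

Consider a preventive sweep of index $k$, and let $c_k$ be the center just before it. Since that center was set, the anchor has moved from $c_k$ to a point more than $R_k$ away. It has therefore traversed a $k$-cell lying within distance $R_k$ of $c_k$. The called bucket contains a request in $Z_j\subseteq Z_k$, within distance $2R_k$ of $c_k$. So this cell is near.

For fixed $k$, these traversals are disjoint in time, because each such sweep resets $c_k$. Apply Lemma 2.3 to the anchor's path, obtaining $\mathcal I$. The number of preventive sweeps of index $k$ is at most the number of pairs $(I,J)$ with $I\in\mathcal I$ and $J\subseteq I$ a near $k$-cell.

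A $k$-cell has length $R_k/2$, and it fits in $I$ only if $R_k\le2|I|$. Summing over $k$ gives
$$
\begin{aligned}
P&\le2\sum_{I\in\mathcal I}\int_I\#\{k: d(z,X)/3\le R_k\le2|I|\}\,dz\\
&\le2\sum_{I\in\mathcal I}\int_I\Big(1+\frac{\ln6+\ln^+(|I|/d(z,X))}{\ln b}\Big)dz\\
&\le2A\Big(1+\frac{\ln6+H+3}{\ln b}\Big)
\le2A\Big(5+\frac H{\ln b}\Big).
\end{aligned}
$$
The third inequality is Lemma 2.2, and the last uses $b\ge4$. ∎

### B.4 Proof of Theorem 3.1

A sweep of index $k$ costs at most $17R_k$ in movement. The buckets it empties have total load at most $2\sum_{i\le k}R_i\le3R_k$. These costs sum to at most $20(Q+P)$.

It remains to count the loads of buckets that are nonempty at the end. If there are any, let $j$ be their highest level, and let $q$ be a request at that level. When $q$ arrived,
$$R_{j-1}<|x_q-a|\le M+A,$$
because $x_q$ is within distance $M$ of the starting point and $a$ is within distance $A$ of it. The remaining loads therefore total at most $3R_j\le3b(M+A)$.

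The algorithm's cost is thus at most $20(Q+P)+3b(M+A)$. By Lemmas 3.3 and 3.4, this is at most
$$\Big(492b+600+\frac{120H}{\ln b}\Big)M+\Big(81.5+\frac{100}b+\frac{20H}{b\ln b}\Big)D.$$
The theorem follows from $b\ge4$. ∎

**Remark B.2 (confining the server to $X$).** Simulate the algorithm, and move the real server only to requests that the simulation serves. By the triangle inequality, this does not increase movement. If the real server thereby serves a request early, freeze that request's delay function in the simulation. This cannot increase $D$. The bound above still applies: unboundedness was used only to guarantee eventual service, and the delay of a request that the simulation never serves is included in the remaining loads.

### B.5 Proof of Theorem 3.2

Choose a stretch of $X$ attaining $H$, and rescale it to $0=x_0<\dots<x_N=1$. Only these points will be used. Put $g_i=x_i-x_{i-1}$ and $b=\lceil H\rceil\ge4$. For $j\ge1$, let
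$$r_j=b^{-j},\qquad B_j=b\,r_j.$$
A request with *alarm time* $s$ has delay $4\max\{0,t-s\}$ at time $t$. *Step $i$* is the time interval $[i,i+1)$.

**The input.** For $i=1,\dots,N$, release an urgent request at $x_i$ at time $i$, with alarm time $i$.

Call $i$ *$j$-good* if one of the points lies in $[x_i-2r_j,\ x_i-r_j]$, and fix such a point $p_{ij}$. Goodness implies $g_i\le2r_j$, so only finitely many pairs $(i,j)$ are good.

The *$j$-blocks* are the intervals $W=(s,s+B_j]$ with $s\in\{0,B_j,2B_j,\dots\}$ and $s+2B_j\le1$. For such a block, let $e(W)$ be the least $i$ with $x_i\ge s+2B_j$. Call $u\in W$ *good* if the index $i$ with $u\in(x_{i-1},x_i]$ is $j$-good. Let $\mu(W)$ be the measure of the good points of $W$, and let $\mu=\sum_W\mu(W)$ over all blocks of all scales.

For every $j$-block $W$ and every $j$-good $i$ such that $(x_{i-1},x_i]$ meets $W$, release a *decoy* at $p_{ij}$ at time $i$. For such an $i$,
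$$s<x_i<s+B_j+2r_j\le s+\tfrac32B_j,\qquad\text{and so}\qquad i<e(W).\tag{4}$$

Independently for each block, draw $u_W$ uniformly from $W$. If $u_W$ is good, *select* the decoy of $W$ corresponding to its index $i$, and give it alarm time $e(W)$. All unselected decoys have alarm time $N+1$.

**The good measure.** We claim that
$$\frac H{\ln b}-4\ \le\ \mu\ \le\ b.\tag{5}$$

An index $i$ is $j$-good for at most $\log_b(2/g_i)$ values of $j$. Thus $\mu\le H/\ln b+1\le b$.

For the lower bound, suppose that $g_i\le r_j$ but $i$ is not $j$-good. Let $v$ be the first point to the right of $x_i-r_j$. Then $v$ is either $x_0$ or the right end of a gap longer than $r_j$. Moreover, $(x_{i-1},x_i]\subseteq(v,v+r_j)$. The total length of such gaps $g_i$ is therefore at most
$$r_j\big(1+\#\{h:g_h>r_j\}\big).$$

The $j$-blocks cover $[0,1]$ except for a set of measure $B_j$. Hence
$$\mu\ge\sum_i g_i\,\#\{j\ge1:r_j\ge g_i\}-\sum_jr_j-\sum_h\sum_{j:r_j<g_h}r_j-\sum_jB_j.$$
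The first term is at least $H/\ln b-1$. The three subtracted terms are at most $1/3$, $4/3$ and $4/3$, respectively. This proves (5).

**The offline cost.** Starting from $x_0$, visit $x_i$ at time $i$. Serve each selected decoy on release by a round trip, which costs at most $4r_j$ for a $j$-block. At time $N$, after these moves, sweep back to $x_0$. This solution has no delay. A $j$-block selects a decoy with probability $\mu(W)/B_j$, so its expected cost is at most
$$2+4\mu/b\le6.\tag{6}$$

**The online cost.** Fix the algorithm's random bits, and project its trajectory onto $[0,1]$. If a request is still pending half a time unit after its alarm, insert a round trip to it at that moment. This costs at most $2$, which is the delay that the request has already incurred.

The modified trajectory has length at most the algorithm's total cost. It visits every request between its release and half a time unit after its alarm.

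Let $d_h$ be $x_h$ minus the leftmost position of this trajectory during step $h$. The trajectory visits $x_h$ during that step, so
$$\mathrm{ALG}\ge\sum_{h=1}^N d_h.\tag{7}$$

Define
$$\varphi_j(d)=\begin{cases}\min\{2d,B_j\},&d\ge r_j,\\0,&d<r_j.\end{cases}$$
Then
$$\sum_j\varphi_j(d)\le4d.\tag{8}$$
Indeed, the largest scale with $r_j\le d$ contributes at most $2d$. Each smaller scale has $B_j=r_{j-1}\le d$, and these terms form a geometric series with sum at most $4d/3$.

For a $j$-block $W=(s,s+B_j]$, let $S(W)=\{h\le e(W):x_h>s\}$. We show that
$$\mathbb E\sum_{h\in S(W)}\varphi_j(d_h)\ge\mu(W).\tag{9}$$

Condition on all the variables other than $u_W$. Before time $e(W)$, all decoys of $W$ have zero delay. The trajectory before that time is therefore independent of $u_W$. Let $K$ be the set of good $u\in W$ whose decoy is visited after its release and before time $e(W)$.

Suppose the decoy for $u\in(x_{i-1},x_i]$ is visited in step $h$, where $i\le h<e(W)$. Then $h\in S(W)$ and
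$$x_h-d_h\le p_{ij}\le x_i-r_j.$$
This implies $d_h\ge r_j$. Since $g_i\le2r_j$, it also implies $u\in(x_h-d_h-r_j,\ x_h]$. Step $h$ thus accounts for a subset of $K$ of measure at most $\min\{2d_h,B_j\}=\varphi_j(d_h)$. It follows that
$$\sum_{h\in S(W),\,h<e(W)}\varphi_j(d_h)\ge|K|.$$

With probability $(\mu(W)-|K|)/B_j$, the point $u_W$ is good and lies outside $K$. Its decoy must then be visited in step $e(W)$. By (4), this forces $d_{e(W)}\ge B_j/2$, and so $\varphi_j(d_{e(W)})=B_j$. Adding the two contributions proves (9).

For fixed $j$, a step $h$ belongs to $S(W)$ for at most four $j$-blocks with $\mu(W)>0$. To see this, note that $h<e(W)$ implies $s<x_h<s+2B_j$, while $h=e(W)$ implies $s<x_{h-1}<s+2B_j$ by (4). Each condition holds for at most two blocks.

Summing (9) over all blocks and using (7) and (8), we obtain
$$\mu\le4\,\mathbb E\sum_h\sum_j\varphi_j(d_h)\le16\,\mathbb E[\mathrm{ALG}].$$
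This inequality also holds after averaging over the algorithm's random bits.

Finally, concatenate $T$ independent copies of the input. The online bound applies to each copy, conditional on the earlier ones, and did not depend on the server's initial position. The offline solution ends every copy at $x_0$. By (5) and (6), the expected online cost is at least $T(H/\ln b-4)/16$, while the expected offline cost is at most $6T$ plus a constant. Letting $T\to\infty$ proves the theorem. ∎

## Appendix C: Proofs for Section 4

### C.1 Proof of Theorem 4.1

Let $D_i$ be the comparison solution's delay on the requests given to the copy of ANCHOR in phase $i$. Then $\sum_iD_i\le D$. By monotonicity of $H$, these requests and the starting point have gap entropy at most $h_i$.

Until the phase ends, the copy behaves as it would in an uninterrupted run on these requests. Ending the phase serves its pending requests no later than that run would. So Theorem 3.1 bounds the copy's cost.

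Since $h/\ln h\ge\sqrt h$, we have $\ln b_i\ge\frac12\ln h_i$. Also $b_i=\Theta(h_i/\ln h_i)$ and $h_i/(b_i\ln b_i)\le2$. The copy therefore costs at most
$$O(h_i/\ln h_i)\,M+O(1)\,D_i.$$

Returning to the starting point costs no more than the copy's movement so far. Touring the convex hull costs at most $2M$, because the comparison solution covers that hull. The request that ends the phase is served immediately. The same asymptotic bound thus holds for the entire phase.

The quantities $h_i/\ln h_i$ grow by a factor of at least $4/3$ with each increment of $i$. The last phase has $h_i\le\max\{4,2H(X)\}$. Summing over phases gives $O(\Lambda(X))M+O(1)D$.

Theorem 3.2 gives the matching lower bound when $H(X)$ exceeds a sufficiently large universal constant. Otherwise $\Lambda(X)=O(1)$, and $\mathrm{CR}(X)\ge1$ suffices. ∎

### C.2 Proof of Corollary 4.2

The request locations and the starting point form a set of at most $n+1$ points. Its gap entropy is at most $\ln n\le\ln m$, which gives the upper bounds.

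For optimality, take $N+1$ equally spaced points, so that $H=\ln N$, and apply Theorem 3.2. For the bound in terms of $m$, use one copy of the input from Section B.5, starting at $x_0$. Each index is good at $O(\log N)$ scales, and its gap meets at most two blocks at each such scale. The input therefore has $m=O(N\log N)$ requests. ∎

## Appendix D: Proof for Section 5

**Proof of Corollary 5.1.** By Lemma B.1(b), the added calls meet every deadline. Suppose a pending request triggers a call at its deadline. The offline server has already served it, because offline moves precede calls in our ordering of events. The call is therefore not of type 1.

The bounds for types 2 and 3 never used the fact that the load equals $R_j$. The rest of the upper-bound analysis needs only that loads are at most $R_j$ and that called buckets are nonempty. Both facts still hold.

For the lower bound, give each request a deadline half a time unit after its alarm. The input before time $e(W)$ remains independent of $u_W$. The proof in Section B.5 applies without inserting any round trips. ∎

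## Appendix E: Proofs for Section 6

### E.1 Proof of Proposition 6.1

Write $c=c(X)$. Some stretch has all relative gaps at most $c$, so its entropy is at least $\ln(1/c)$.

Conversely, take a stretch attaining $H(X)$. Split it into its largest gap and the parts on either side. The two side parts have total relative length at most $1-c$, and each has entropy at most $H(X)$. The chain rule for entropy gives
$$H(X)\le\ln3+(1-c)H(X).$$
Thus $H(X)\le(\ln3)/c$. The statement about bounded ratios follows from Theorem 4.1. ∎

### E.2 Proof of Proposition 6.2

For $p<q$ in $C_t$, consider the smallest interval of the construction containing both points. Either $[p,q]$ is a final interval, and hence a single gap, or it contains the middle removed from that smallest interval. Therefore $c(C_t)\ge1/t$, and Proposition 6.1 gives $H(C_t)\le t\ln3$.

Let $E_s$ be the entropy of all the gaps between endpoints after $s$ rounds. Then $E_0=0$, and the chain rule gives
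$$E_s\ge(1-1/t)(\ln2+E_{s-1}).$$
Since $(1-1/t)^t\ge1/4$, it follows that
$$H(C_t)\ge E_t\ge(\ln2)\sum_{s=1}^t(1-1/t)^s\ge\frac{t\ln2}4.$$
So $H(C_t)=\Theta(t)=\Theta(\log n)$, and Theorem 4.1 gives the claimed ratio.

Finally, suppose a subset has $N$ gaps, all within a factor of two of one another. Each has length at most $2/N$ times that of the subset's convex hull. The gaps of $C_t$ inside this hull are no longer. Hence $1/t\le c(C_t)\le2/N$, which gives $N\le2t$. ∎
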